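\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\TD}{\mathcal{D}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\seg}{\overline}

\title{Computing the $L_1$ Geodesic Diameter and Center\\ from a Single Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Korman, Mitchell, Okamoto, Polishchuk, and Wang showed that the $L_1$ geodesic diameter of a polygonal domain with $n$ vertices and $h$ holes can be found in $O(n^2+h^4)$ time, and an $L_1$ geodesic center in $O((n^4+n^2h^4)\alpha(n))$ time, $\alpha$ being the inverse Ackermann function. We give a short proof of their theorem. It cuts the whole domain into $O(n+h^2)$ triangles so that the geodesic distance has constant complexity on every pair of triangles. It needs no shortest path maps and no information on where farthest points lie. The same proof lowers the time for the center to $O((n^3+h^6)\alpha(n))$.
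\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Let $\calP$ be a \emph{polygonal domain} with $n$ vertices and $h\ge0$ holes, that is, a compact connected region of the plane bounded by $h+1$ disjoint simple polygonal cycles. The \emph{geodesic distance} $d(s,t)$ is the least length of a path from $s$ to $t$ in $\calP$. Its largest value is the \emph{diameter} of $\calP$, and a point $s$ minimizing $\max_{t\in\calP}d(s,t)$ is a \emph{center}. Both have been studied with lengths measured in the Euclidean metric and in the $L_1$ metric.

Without holes, linear time suffices for the Euclidean diameter~\cite{HS97}, for the Euclidean center~\cite{Ahn16}, and for both $L_1$ problems~\cite{BKOW15}. With holes, the diameter may be attained by two interior points, and the known algorithms are much slower. The Euclidean diameter was computed in $O(n^{7.73})$ time by Bae, Korman, and Okamoto~\cite{BKO13}, a bound since lowered to $O(n^{7.4+\epsilon})$~\cite{BMS24}. A Euclidean center can be found in $O(n^{11}\log n)$ time~\cite{Wang18}. Wang~\cite{Wang26} recently gave faster algorithms for variants in which points are confined to the boundary.

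For the $L_1$ metric, Bae, Korman, Mitchell, Okamoto, Polishchuk, and Wang~\cite{BKMOPW} computed the diameter in $O(n^2+h^4)$ time and a center in $O((n^4+n^2h^4)\alpha(n))$ time. We know of no other proof of these bounds. Their proof splits $\calP$ into an ocean, bays, and canals, and uses two cell decompositions: one of size $O(n^2)$ for $\calP$ and a coarser one for the ocean. To discard most of the fine cells, they show, with the help of geodesic Voronoi diagrams, that the distance from a point is maximized over a bay or canal on its boundary. A case analysis then relates fine cells to coarse cells. The required distances come from shortest path maps~\cite{CW12} in $\calP$ and in several auxiliary domains.

We replace all of this by one observation: in a \emph{simple} polygon, the $L_1$ geodesic distance has constant complexity on \emph{any} pair of triangles, because it is a sum of two tree distances. Thus only the holes call for cuts. We draw $O(h)$ horizontal and $O(h)$ vertical segments and triangulate the result arbitrarily. The $O(n+h^2)$ triangles cover $\calP$, and one formula describes $d$ on every pair of them. As they cover the possible centers too, we also obtain the better bound $O((n^3+h^6)\alpha(n))$ for the center (Theorem~\ref{thm:main}).

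Several ingredients are known, although we prove them in the form we need. For rectilinear polygons, the two-tree formula appears in Bandelt, Chepoi, and Eppstein~\cite{BCE15}; see also~\cite{CD94}. Abrahamsen and Fredslund-Hansen~\cite{AF22} split the $L_1$ distance in the same way in general simple polygons, where Euclidean shortest paths are known to be $L_1$ shortest~\cite{HS94}. Our projections are the $L_1$-projections of Bae and Wang~\cite{BW19}, a case of the gates of Dress and Scharlau~\cite{DS87}. Our rooms, open and closed, adapt the corridors of Kapoor, Maheshwari, and Mitchell~\cite{KMM97} to trapezoids; Coy et al.~\cite{Coy24} use a related decomposition, with a small graph of landmarks, for routing in grid graphs. Finally, we take from~\cite{BKMOPW} the idea of a grid of size $O(h^2)$, the distinction between aligned and unaligned pairs, and the way the diameter and center are extracted from cell-to-cell distance functions.

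\subsection{Preliminaries}
\label{sec:pre}

From now on, paths are polygonal and lengths are $L_1$ lengths unless we say otherwise. For points $p=(x_p,y_p)$ and $q=(x_q,y_q)$, put $|pq|=|x_p-x_q|+|y_p-y_q|$. The geodesic distance within a polygon $Q$ is written $d_Q$. We work in the real RAM model and do not assume general position.

Call a continuous function on a convex polytope of dimension at most four \emph{elementary} if the polytope is a union of $O(1)$ simplices on each of which the function is affine. To compute such a function is to list these pieces. Sums, differences, minima, maxima, and compositions of $O(1)$ elementary functions are elementary. If $F$ is elementary on $\sigma\times\tau$, then $s\mapsto\max_{t\in\tau}F(s,t)$ is elementary on $\sigma$, since its graph is the upper envelope of a projection of the graph of $F$. Each of these operations takes $O(1)$ time, as does finding the maximum or minimum of an elementary function.

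Apart from the textbook plane sweeps for trapezoidal maps, segment intersection, and triangulation~\cite{BCKO08}, we use two results.

\begin{fact}[\cite{Fre87}; see also \cite{HKRS97}]\label{fact:apsp}
In an undirected planar graph with $m$ nodes and nonnegative edge lengths, the distances between all pairs of nodes can be computed in $O(m^2)$ time.
\end{fact}

\begin{fact}[\cite{EGS89}]\label{fact:env}
The upper envelope of $m$ triangles in $\Real^3$ can be constructed in $O(m^2\alpha(m))$ time.
\end{fact}

Fact~\ref{fact:env} plays the same role as in~\cite{BKMOPW}. Fact~\ref{fact:apsp} only saves a logarithm: with Dijkstra's algorithm in its place, the term $h^4$ for the diameter would become $h^4\log h$, and the bound for the center would not change.

Section~\ref{sec:simple} treats simple polygons. Section~\ref{sec:holes} deals with the holes and builds the triangulation, and Section~\ref{sec:alg} derives the algorithms.

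%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Chord Trees of a Simple Polygon}
\label{sec:simple}

A \emph{horizontal chord} of a polygonal domain $Q$ is a connected component of the intersection of $Q$ with a horizontal line. The chords that contain vertices cut $Q$ into trapezoids, some of which may be triangles. Let $H(Q)$ be the graph with these chords as nodes and the trapezoids as edges. An edge joins the chords containing the top and bottom of its trapezoid, and its length is the height of the trapezoid. This graph is connected, and by Euler's formula it has as many independent cycles as $Q$ has holes. We identify the inner points of an edge with the chords that cross its trapezoid. Sending each point to its chord then maps $Q$ continuously onto $H(Q)$. Vertical chords give a graph $V(Q)$ in the same way.

For the rest of this section $Q$ is a simple polygon, so that $H(Q)$ and $V(Q)$ are trees. Let $d_H(s,t)$ and $d_V(s,t)$ be the distances between the images of $s,t\in Q$ in these trees.

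\begin{lemma}\label{lem:trees}
For all $s,t\in Q$ we have $d_Q(s,t)=d_H(s,t)+d_V(s,t)$.
\end{lemma}
\begin{proof}
The length of an $s$-$t$ path is its total vertical movement plus its total horizontal movement. These are the lengths of the walks it traces in $H(Q)$ and $V(Q)$, so $d_Q\ge d_H+d_V$. Now take a Euclidean shortest $s$-$t$ path. If two of its points lie on one chord, then it follows that chord between them. Hence neither walk returns to a point that it has left. In a tree such a walk is shortest, and equality follows.
\end{proof}

Let $\sigma\subseteq Q$ be a \emph{simplex}, that is, a triangle, a segment, or a point. The points of $\sigma$ on any one vertical line lie on a single chord. Therefore $\sigma$ has the same image in $V(Q)$ as the segment from a leftmost to a rightmost vertex of $\sigma$. This image is a path, and $d_V(s,s')=|x_s-x_{s'}|$ for $s,s'\in\sigma$. This leads to our main observation.

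\begin{lemma}\label{lem:simplex}
For any simplices $\sigma,\tau\subseteq Q$, the function $d_Q$ is elementary on $\sigma\times\tau$. It can be computed in $O(1)$ time from the values of $d_H$ and $d_V$ between the vertices of $\sigma$ and those of $\tau$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be a leftmost and a rightmost vertex of $\sigma$, and choose $v_1,v_2$ likewise in $\tau$. Let $s\in\sigma$ and $t\in\tau$. In the tree $V(Q)$, the point $s$ lies on the path from $u_1$ to $u_2$, and so it lies on the path from $u_i$ to $t$ for some $i$. Thus the triangle inequality $d_V(s,t)\ge d_V(u_i,t)-|x_s-x_{u_i}|$ is tight for some $i$. Repeating the argument for $t$ gives
\[
 d_V(s,t)=\max_{i,j\in\{1,2\}}\bigl\{d_V(u_i,v_j)-|x_s-x_{u_i}|-|x_t-x_{v_j}|\bigr\}.
\]
The same formula holds for $d_H$, with $y$-coordinates and with lowest and highest vertices. Add the two and apply Lemma~\ref{lem:trees}.
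\end{proof}

A horizontal segment $e=\seg{ab}\subseteq Q$ maps to a single point of $H(Q)$, and isometrically onto a path of $V(Q)$. So for each $s\in Q$ a unique point of $e$ minimizes $d_V(s,\cdot)$. We call it the \emph{projection} $\phi_e(s)$.

\begin{lemma}\label{lem:proj}
Let $e\subseteq Q$ be a horizontal segment and $\sigma\subseteq Q$ a simplex.
\begin{enumerate}
\item[(a)] For all $s\in Q$ and $q\in e$ we have $d_Q(s,q)=d_Q(s,\phi_e(s))+|\phi_e(s)\,q|$.
\item[(b)] If some vertical chord of $Q$ meets both $\sigma$ and $e$, then $\phi_e(\sigma)$ is the segment formed by the points of $e$ whose vertical chords meet $\sigma$. Otherwise $\phi_e(\sigma)$ is a single point.
\end{enumerate}
\end{lemma}
\begin{proof}
In $V(Q)$, the path from $s$ to $q$ passes through $\phi_e(s)$, while $d_H(s,q)$ is the same for all $q\in e$. So (a) follows from Lemma~\ref{lem:trees}. For (b), the images of $\sigma$ and $e$ in $V(Q)$ are two paths in a tree. The nearest-point projection of one onto the other is their intersection if they meet, and a single point if they do not.
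\end{proof}

Taking $q=a$ and $q=b$ in part (a) locates the projection:
\begin{equation}\label{eq:proj}
 |a\,\phi_e(s)|=\tfrac12\bigl(|ab|+d_Q(s,a)-d_Q(s,b)\bigr).
\end{equation}
By Lemma~\ref{lem:simplex}, the map $\phi_e$ is therefore elementary on every simplex $\sigma$. The map and its image $\phi_e(\sigma)$ are found in $O(1)$ time from the tree distances between $a,b$ and the vertices of $\sigma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cell Decomposition}
\label{sec:holes}

We first cut $\calP$ into simple polygons by horizontal chords. We then add vertical chords to describe the distances between points on the cuts, and finally we triangulate. Figure~\ref{fig:rooms} shows an example.

\subsection{Rails and Rooms}

\begin{lemma}\label{lem:rooms}
In $O(n\log n)$ time one can find $O(h)$ horizontal chords, called \emph{rails}, that cut $\calP$ into simple polygons, called \emph{rooms}, with the following properties. Each room meets the rails in at most two segments, called its \emph{doors}, which lie on different rails. Only $O(h)$ rooms have two doors.
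\end{lemma}
\begin{proof}
If $h=0$, take no rails. Otherwise build $H(\calP)$ and delete nodes of degree one until none is left. The remaining graph $K$ is connected and has $h-1$ more edges than nodes, so $\sum_v(\deg_K v-2)=2h-2$. Select all nodes of degree at least three in $K$, or one arbitrary node if $K$ is a cycle. These $O(h)$ nodes split $K$ into $O(h)$ paths. If the two ends of a path coincide, select one of its inner nodes as well; there is one, because every edge joins chords of different heights. The selected nodes are the rails. None is a single point, since such a chord has degree one.

The graph $H(\calP)$ is $K$ with trees attached. Cutting it at the selected nodes therefore leaves trees of two kinds. A tree of the first kind is one of the $O(h)$ paths, together with everything attached to its inner nodes. A tree of the second kind hangs from a selected node by a single edge. They contain two selected nodes and one selected node, respectively, always as leaves.

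A room is the union $Q$ of the trapezoids of one such tree. It has one door for each selected leaf, namely a horizontal side of the trapezoid at that leaf. Near a door $Q$ coincides with that trapezoid, and elsewhere it coincides locally with $\calP$. So $Q$ is a polygonal domain, and it has no hole because $H(Q)$ is the given tree.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[blue!12] (0.5,1.5) rectangle (3.5,4.5);
\draw (1,0)--(9,0)--(10,3)--(6,4)--(10,4.2)--(7,6)--(1,6)--(0,3)--cycle;
\filldraw[fill=gray!50] (5,1.5)--(6.5,3)--(5,4.5)--(3.5,3)--cycle;
\draw[dashed] (3.5,0)--(3.5,6) (6,3.5)--(6,6) (6.5,0)--(6.5,3.875)
              (9.5,1.5)--(9.5,3.125) (9.5,4.175)--(9.5,4.5);
\draw[very thick] (0.5,1.5)--(9.5,1.5) (0.5,4.5)--(9.5,4.5)
                  (0.5,1.5)--(0.5,4.5) (3.5,1.5)--(3.5,4.5)
                  (6.5,1.5)--(6.5,3)--(6,4)--(6,4.5);
\foreach \x in {0.5,3.5,6.5,9.5} {\fill (\x,1.5) circle (3pt);}
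\foreach \x in {0.5,3.5,6,9.5} {\fill (\x,4.5) circle (3pt);}
\node at (2,3) {$B_Q$};
\node[below right] at (6.5,1.5) {$e^*$};
\node[above right] at (6,4.5) {$f^*$};
\end{tikzpicture}
\caption{Two horizontal rails cut a domain with one hole into four rooms. The room $Q$ left of the hole is open, and the room right of it is closed. The graph $G$ is bold, and the remaining parts of the posts are dashed.}
\label{fig:rooms}
\end{figure}

\subsection{Shortest Paths between Rails}

Projections onto a door are always taken within the room under discussion. Let $Q$ be a room with two doors $e$ and $f$, and put $e^*=\phi_e(f)$ and $f^*=\phi_f(e)$. Call $Q$ \emph{open} if a vertical segment in $Q$ joins $e$ to $f$, and \emph{closed} otherwise. By Lemma~\ref{lem:proj}(b), in an open room $e^*$ and $f^*$ are the horizontal sides of a rectangle $B_Q\subseteq Q$, possibly of width zero. In a closed room they are points.

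For $p\in e$ and $q\in f$, let $q'=\phi_f(p)\in f^*$ and $p'=\phi_e(q')\in e^*$. Two uses of Lemma~\ref{lem:proj}(a) give
\begin{equation}\label{eq:cross}
 d_Q(p,q)=|pp'|+d_Q(p',q')+|q'q|.
\end{equation}
If $Q$ is open, then the vertical chord through $q'$ meets $e$, necessarily at $p'$. Thus, apart from moves along the doors, an open room can be crossed optimally by a vertical segment of $B_Q$, and a closed room by one fixed path from $e^*$ to $f^*$.

The \emph{posts} are the vertical chords of $\calP$ through the endpoints of the rails and of all the sets $e^*$ and $f^*$. There are $O(h)$ of them. Define a graph $G$ whose \emph{nodes} are the points where a post meets a rail. Its edges are:
\begin{itemize}
\item the \emph{rail edges}, that is, the segments between consecutive nodes of a rail;
\item the vertical segments in which the posts meet the rectangles $B_Q$;
\item for each closed room $Q$, one edge that stands for a shortest path in $Q$ from $e^*$ to $f^*$.
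\end{itemize}
Each edge has the length of its segment or path, and $d_G$ denotes distance in $G$. The graph has size $O(h^2)$. It is planar, since each room contains, besides rail edges, either parallel segments or at most one edge.

The posts cut each rectangle $B_Q$ of positive width into \emph{strips}, and the top and bottom of every strip are rail edges. A \emph{stack} is a sequence of strips in which the top of each is the bottom of the next. Its union is a rectangle in $\calP$ whose vertical sides are paths in $G$. Two rail edges are \emph{aligned} if they are equal or are the top and bottom of a stack. This is an equivalence relation, because a rail edge has at most one strip on each side.

\begin{lemma}\label{lem:rails}
Let $I$ and $J$ be rail edges, $p\in I$, and $q\in J$. If $I$ and $J$ are aligned, then $d(p,q)=|pq|$. Otherwise
\[
 d(p,q)=\min_{u,v}\bigl\{|pu|+d_G(u,v)+|vq|\bigr\},
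\]
where $u$ ranges over the endpoints of $I$ and $v$ over those of $J$.
\end{lemma}
\begin{proof}
In the aligned case, $\seg{pq}$ lies in $\calP$. Otherwise $I\ne J$, so the right-hand side is the least length of a $p$-$q$ path along the edges of $G$. It thus suffices to move a shortest $p$-$q$ path $\pi$ onto $G$ without lengthening it.

Split $\pi$ into subpaths that either run along a rail, or stay in one room and have both ends on its doors. Straighten those with both ends on the same door, and reroute those between two doors by~\eqref{eq:cross}. Now $\pi$ moves only along rails, along whole edges of $G$, and vertically across strips.

Cut $\pi$ at every node it visits. A piece that is not an edge of $G$ can pass from one rail edge to another only by crossing a strip, so its ends lie on aligned rail edges. As $I$ and $J$ are not aligned, $\pi$ must therefore visit a node, and so every piece has a node $w$ as one of its ends. Let $z$ be the other end of a piece that is not an edge of $G$. Replace the piece by the path that goes vertically from $w$ along the side of the stack, if there is one, and then along the rail edge to $z$. This path lies on $G$ and has length $|wz|$, which is at most the length of the piece.
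\end{proof}

\subsection{Triangulating the Domain}

The rails, the posts, and the boundary of $\calP$ form a plane subdivision with $O(n+h^2)$ vertices. Triangulate its faces in $\calP$ arbitrarily, without new vertices. Let $\TD$ be the resulting set of triangles, which we call \emph{cells}. There are $O(n+h^2)$ cells, each lies in one room, and no post meets the interior of a cell.

\begin{lemma}\label{lem:oneedge}
If a cell $\sigma$ lies in a room $Q$ with a door $e$, then $\phi_e(\sigma)$ is contained in one rail edge.
\end{lemma}
\begin{proof}
Otherwise $\phi_e(\sigma)$ is a segment with a node $v$ in its relative interior. By Lemma~\ref{lem:proj}(b), the vertical chords of $Q$ through all points of this segment meet $\sigma$. Hence $x_v$ lies strictly between the extreme $x$-coordinates of $\sigma$, and the chord through $v$ meets the interior of $\sigma$. This is impossible, since that chord is part of a post.
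\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Algorithms}
\label{sec:alg}

Throughout this section, let $N=n+h^2$.

\subsection{The Distance Function on a Pair of Cells}

\begin{lemma}\label{lem:cells}
For any cells $\sigma,\tau\in\TD$, the function $d$ is elementary on $\sigma\times\tau$. After $O(N^2)$ time spent on building and preprocessing $\TD$, it can be computed in $O(1)$ time for each pair.
\end{lemma}
\begin{proof}
Let $Q$ and $Q'$ be the rooms containing $\sigma$ and $\tau$, and let $s\in\sigma$ and $t\in\tau$. For a door $e$ of $Q$ and a door $f$ of $Q'$, put
\begin{equation}\label{eq:main}
 d_{ef}(s,t)=d_Q\bigl(s,\phi_e(s)\bigr)+d\bigl(\phi_e(s),\phi_f(t)\bigr)+d_{Q'}\bigl(\phi_f(t),t\bigr).
\end{equation}
We claim that $d(s,t)$ is the minimum of these at most four values and, if $Q=Q'$, of $d_Q(s,t)$.

Each of these values is the length of an $s$-$t$ path. Conversely, consider a shortest $s$-$t$ path. If it misses the rails, then it stays in one room, so $Q=Q'$ and $d(s,t)=d_Q(s,t)$. Otherwise let $p$ and $q$ be its first and last points on rails. Then $p$ is on a door $e$ of $Q$ and $q$ is on a door $f$ of $Q'$. Lemma~\ref{lem:proj}(a) and the triangle inequality give
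\[
 d(s,t)=d_Q(s,p)+d(p,q)+d_{Q'}(q,t)\ge d_{ef}(s,t),
\]
which proves the claim.

By~\eqref{eq:proj}, the maps $\phi_e$ and $\phi_f$ are elementary on $\sigma$ and $\tau$. So the first and last terms of~\eqref{eq:main} are elementary, by Lemma~\ref{lem:simplex} applied to $\sigma\times e$ and $f\times\tau$. By Lemma~\ref{lem:oneedge}, there are rail edges $I\supseteq\phi_e(\sigma)$ and $J\supseteq\phi_f(\tau)$, so the middle term is elementary by Lemma~\ref{lem:rails}. Hence $d$ is elementary on $\sigma\times\tau$. It is computed in $O(1)$ time once the following steps have been carried out.
\begin{enumerate}
\item Find the rooms, which have $O(n)$ vertices in total, and their chord trees. Traversing the trees from the endpoints of the doors gives all sets $e^*$ and $f^*$, and the edge lengths for closed rooms. Then build the posts, $G$, the strips, and $\TD$ by plane sweep, and label each rail edge with its alignment class. This takes $O(N\log N)$ time.
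\item In each room, locate the vertices of its cells in the two chord trees. Tabulate $d_H$ and $d_V$ between these vertices, which include the endpoints of the doors, by traversing the trees from each of them. A room with $k$ cells takes $O(k^2)$ time, for a total of $O(N^2)$.
\item For each cell $\sigma$ and each door $e$ of its room, compute $\phi_e(\sigma)$ and find a rail edge containing it by binary search. This takes $O(N\log N)$ time.
\item Tabulate $d_G$ in $O(h^4)$ time by Fact~\ref{fact:apsp}. \qedhere
\end{enumerate}
\end{proof}

\subsection{Computing the Diameter and Center}

\begin{theorem}\label{thm:main}
For a polygonal domain with $n$ vertices and $h$ holes, the $L_1$ geodesic diameter can be found in $O(n^2+h^4)$ time. An $L_1$ geodesic center can be found in $O((n^3+h^6)\alpha(n))$ time, and hence in $O((n^4+n^2h^4)\alpha(n))$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cells}. For each of the $O(N^2)$ pairs of cells, maximize $d$ on $\sigma\times\tau$ in $O(1)$ time. The cells cover $\calP$, so the largest value is the diameter. The total time is $O(N^2)=O(n^2+h^4)$.

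For the center, fix a cell $\sigma$. For every cell $\tau$, the function $R_\tau(s)=\max_{t\in\tau}d(s,t)$ is elementary on $\sigma$, so its graph consists of $O(1)$ triangles in $\Real^3$, found in $O(1)$ time. The upper envelope of all these $O(N)$ triangles is the graph of $R(s)=\max_{t\in\calP}d(s,t)$ over $\sigma$. We construct it in $O(N^2\alpha(N))$ time by Fact~\ref{fact:env}, and a lowest vertex of it gives a point minimizing $R$ on $\sigma$. The best of these points over all cells $\sigma$ is a center. The total time is $O(N^3\alpha(N))$. Since $h<n$, we have $\alpha(N)=O(\alpha(n))$ and $n^3+h^6\le n^4+n^2h^4$, which gives both stated bounds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

After $O(h)$ axis-parallel cuts, any triangulation of a polygonal domain has the property that the $L_1$ geodesic distance has constant complexity on every pair of triangles. The theorem of Bae et al.~\cite{BKMOPW}, with a better bound for the center, follows by examining all pairs. We leave open whether most pairs can be skipped, and in particular whether the diameter can be computed in time near-linear in $n$ plus a polynomial in $h$.

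\end{document}
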